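\documentclass[12pt]{amsart}
\usepackage{amsfonts,latexsym}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\ch}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{On the Simplest Finite Order Invariant of Doodles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of Vassiliev's theorem that plane curves
without triple points have no invariants of orders below 4 and exactly one of
order 4. This invariant counts, with signs, the subwords $abacbdcd$ of the
Gauss word of the curve. Its uniqueness follows from the fact that no invariant
can jump at a triple point one of whose three loops is small. The proof uses
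only general position, winding numbers and intersection numbers of plane
curves, and works for any group of coefficients.
\end{abstract}

\maketitle

\section*{Introduction}

Invariants of plane curves that change only at triple points go back to
R.~Fenn and P.~Taylor \cite{FT} and to V.~I.~Arnold \cite{A}. V.~A.~Vassiliev
\cite{V} filtered them by {\em orders} and calculated the first terms of this
filtration for {\em doodles}, i.e. for closed plane curves on which cusps and
self-tangencies are allowed, while triple points and their limits are not. His
main result is the following one.

\begin{theorem}[\cite{V}, Theorem 1] \label{main}
Every invariant of doodles of order $\le 3$ is constant. The integer invariants
of order $\le 4$, taken modulo constants, form an infinite cyclic group.
\end{theorem}

The proof in \cite{V} passes by Alexander duality to the discriminant, resolves
it simplicially, and calculates the homology of the resolution block by block
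with the help of two spectral sequences. Below we replace all this by one
formula and one vanishing argument.

Take a plane curve $\phi$ having only transverse double points ({\em
crossings}), and a base point which is not a crossing. Going once along the
curve from the base point, we visit any crossing $c$ at two instants $c^-<c^+$.
The list of crossings in the order of these visits is the {\em Gauss word}. Let
$\sigma(c)=\pm1$ be the sign of $\det(\phi'(c^-),\phi'(c^+))$, and set
\begin{equation} \label{v}
v(\phi)=\sum_{abacbdcd}\sigma(a)\,\sigma(b)\,\sigma(c)\,\sigma(d).
\end{equation}
The sum is over all quadruples of crossings such that erasing the other letters
of the Gauss word leaves $abacbdcd$, see Fig.~\ref{fig}, left. We prove
Theorem~\ref{main} in the following more precise form.

\begin{theorem} \label{precise}
The number $v$ is independent of the base point and is an invariant of doodles,
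taking both values $0$ and $1$. For any abelian group $G$, the $G$-valued
invariants of order $\le 4$ are exactly the functions $g_0+v\,g_1$ with
$g_0,g_1\in G$. Such a function is of order $\le 3$ only if $g_1=0$.
\end{theorem}

\begin{figure}[ht]
\begin{center}
\unitlength 1mm
\begin{picture}(105,22)
\put(0,6){\vector(1,0){68}}
\qbezier(5,6)(13,24)(21,6)
\qbezier(13,6)(25,32)(37,6)
\qbezier(29,6)(41,32)(53,6)
\qbezier(45,6)(53,24)(61,6)
\put(4,1){$a$}\put(12,1){$b$}\put(20,1){$a$}\put(28,1){$c$}
\put(36,1){$b$}\put(44,1){$d$}\put(52,1){$c$}\put(60,1){$d$}
\put(95,12){\circle{14}}
\qbezier(95,19)(92,13.75)(89,8.5)
\qbezier(95,19)(98,13.75)(101,8.5)
\put(89,8.5){\line(1,0){12}}
\qbezier(95,5)(92,10.25)(89,15.5)
\qbezier(95,5)(98,10.25)(101,15.5)
\put(89,15.5){\line(1,0){12}}
\end{picture}
\end{center}
\caption{The word $abacbdcd$, and two alternating triples} \label{fig}
\end{figure}

We also recover two facts accompanying the theorem in \cite{V}. On a curve with
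two triple points, the characteristic number of $v$ is $\pm1$ if their
preimages alternate in $S^1$ (Fig.~\ref{fig}, right), and is $0$ otherwise.
Also, $v$ distinguishes A.~B.~Merkov's curve with eight crossings from the
circle. The two further theorems in the introduction of \cite{V}, on spaces of
immersed curves, are not considered here.
\medskip

{\sc Note on the order.} We always use the definition of \cite[\S~2]{V}, which
is recalled in \S~\ref{order}. Its homological reformulation
\cite[\S~3.2]{V} is not needed.
\medskip

Counting subdiagrams is the method of M.~Polyak and O.~Viro \cite{PV}. It was
applied to curves without triple points by Merkov \cite{M1}, \cite{M2},
\cite{M3}, who proved that finite order invariants classify doodles, and by
J.~Mostovoy \cite{Mo}. The last work is the closest one to our
\S~\ref{formula}: the cancellation in Proposition~\ref{inv} is an instance of
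its subdiagram relations, and the count of crossings in Proposition~\ref{ord}
is sketched in its \S~4. Moving the base point by means of intersection numbers
is also a known device, cf. \cite{I}.

The model for \S~\ref{unique} is the usual proof that knots have no invariants
of order 1, see \cite[\S~3.3]{CDM}. Lemma~\ref{curl} is the elementary
counterpart of the fact that diagrams with neighboring vertices drop out of the
calculation in \cite{V}. Triple points are labeled by integers attached to their
three loops also in the theory of first order invariants of immersions, cf.
\cite{K}, \cite{N}.

What is added here is the choice of the word $abacbdcd$, and the argument of
Proposition~\ref{one}, which makes it unnecessary to study points of
multiplicities 4 and 5. I do not know an earlier occurrence of either of them,
although (\ref{v}) may be obtainable from Merkov's general constructions. No
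result of the works just cited is used in the proofs.

\section{Elementary notions}

\subsection{Doodles and regular quasidoodles.}

\begin{definition}
A {\em doodle} is a smooth map $\phi:S^1\to\R^2$ which takes every value at
most twice, a point with $\phi'=0$ being counted twice and a point with
$\phi'=\phi''=0$ three times. Doodles form an open set in the space of smooth
maps. Two doodles are {\em equivalent} if they lie in the same path component
of this set. An {\em invariant} is a function on the set of components, with
values in an abelian group.
\end{definition}

\begin{definition}
A {\em regular quasidoodle} is an immersion $S^1\to\R^2$ whose branches through
any point are pairwise transverse. A point lying on $m\ge3$ branches is called
{\em multiple}. The sum of the numbers $m-1$ over all multiple points is the
{\em complexity}. If there are no multiple points, the curve is a {\em regular
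doodle}.
\end{definition}

\subsection{Characteristic numbers and the order.} \label{order}

Let $\phi$ be a regular quasidoodle. At each multiple point number the branches
$1,\dots,m$ in any way. Let $\eta$ be a choice of signs for all branches with
numbers $\ge3$. At each multiple point push the branches $m,m-1,\dots,3$ off
this point in turn, to the left or to the right according to their signs, every
push being much smaller than the previous one. This gives a regular doodle
$\phi_\eta$, a {\em resolution} of $\phi$. The {\em characteristic number} of
an invariant $f$ is
\begin{equation} \label{char}
\ch f\phi=\sum_\eta\Bigl(\prod\eta\Bigr)f(\phi_\eta),
\end{equation}
where $\prod\eta$ is the product of all chosen signs. If $\phi_+$ and $\phi_-$
are obtained by pushing only the last branch at one multiple point, then
\begin{equation} \label{rec}
\ch f\phi=\ch f{\phi_+}-\ch f{\phi_-}.
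\end{equation}

\begin{definition}
An invariant is {\em of order $\le j$} if its characteristic numbers vanish for
all regular quasidoodles of complexity $>j$ and all numberings of their
branches.
\end{definition}

This is the definition of \cite[\S~2.1]{V}, in the form used in
\cite[\S~4]{Mo}. (In \cite{V} the numbering is recorded by a degeneration
process, and the positive side of each push is chosen by a local coorientation
rule. This affects only the overall sign of (\ref{char}).)

A triple point has the same two resolutions, up to isotopy, whichever branch is
pushed. So for a curve all of whose multiple points are triple, the numbering
affects only the sign of $\ch f\phi$.

\subsection{Generic paths.} \label{paths}

Mark $k\ge0$ disjoint triples of points in $S^1$. The smooth maps sending each
triple to a single point form a vector space $L$. Call a map in $L$ {\em
generic} if it is a regular quasidoodle whose multiple points are exactly $k$
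triple points. Such maps are dense in $L$. By the standard transversality
theorem, any path in $L$ with generic ends can be slightly perturbed so that it
consists of generic maps, except at finitely many instants. At each of these it
passes transversally through just one of the following events:

a) an ordinary cusp or a simple self-tangency away from the triple points;

b) a new triple point with pairwise transverse branches;

c) a fourth branch through one of the $k$ triple points, transverse to the
other three;

d) a simple tangency of two branches at one of the $k$ triple points, the third
branch being transverse to them.

\noindent All other degenerations, e.g. the vanishing of $\phi'$ at a marked
point or the collision of two triple points, have codimension at least 2 in
$L$.

For $k=0$ only a) and b) occur, and only b) leaves the set of doodles. Hence an
invariant of doodles is the same as a function of regular doodles preserved by
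isotopies and by the two moves a), i.e. by the first and second Reidemeister
moves.

\section{An invariant of order 4} \label{formula}

\subsection{Invariance.}

\begin{proposition} \label{base}
The sum (\ref{v}) does not depend on the base point.
\end{proposition}

\begin{proof}
When the base point moves forward through a crossing $a$, the Gauss word $aW$
becomes $Wa$, and the terms of (\ref{v}) not involving $a$ remain the same. So
it is enough to show that the terms involving the first letter of a Gauss word
add up to zero, and likewise for the last letter. The second assertion follows
from the first by reversing the orientation of the curve: all signs $\sigma$
change, and $abacbdcd$ read backwards is the same word up to renaming the
letters.

Let $a$ be the first letter. It splits the curve into two closed curves, the
loop $A=\phi([a^-,a^+])$ and the remainder $B$. For self-crossings $c,d$ of $B$
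write $c\prec d$ if $c^-<d^-<c^+<d^+$. A term involving $a$ is given by a pair
$c\prec d$ and a crossing $b$ of $A$ with the arc $\phi([c^-,d^-])$ of $B$.

Let $h(q)$ be the winding number of $A$ around a point $q\notin A$. When $q$
moves along $B$ through $b$, the number $h(q)$ increases by $\sigma(b)$. Thus
for fixed $c\prec d$ the sum of all $\sigma(b)$ is $h(d)-h(c)$, and our terms
add up to $\sigma(a)$ times
\[
\sum_{c\prec d}\sigma(c)\sigma(d)\bigl(h(d)-h(c)\bigr)
=\sum_d\sigma(d)h(d)
\Bigl[\,\sum_{c:\,c\prec d}\sigma(c)-\sum_{c:\,d\prec c}\sigma(c)\Bigr].
\]
Split $B$ at $d$ into the loop $B'=\phi([d^-,d^+])$ and the remainder $B''$,
and round their corners, so that they do not meet near $d$. Their common points
are the crossings $c\prec d$, which are visited first by $B''$, and the
crossings $c$ with $d\prec c$, which are visited first by $B'$. Hence the
square bracket is the intersection number of the closed plane curves $B''$ and
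$B'$, which is zero.
\end{proof}

\begin{proposition} \label{inv}
The function $v$ is an invariant of doodles.
\end{proposition}

\begin{proof}
Place the base point away from the arcs taking part in a move. The first move
inserts $ee$ into the Gauss word. No letter of $abacbdcd$ stands next to
itself, so $e$ occurs in no term of (\ref{v}).

The second move creates two crossings $e,e'$ of opposite signs, whose first
visits are neighbors in the Gauss word, and whose second visits are neighbors
too. No two letters of $abacbdcd$ are so placed. Hence no term involves both
$e$ and $e'$. The terms involving one of them cancel in pairs under the
exchange $e\leftrightarrow e'$.
\end{proof}

\subsection{Estimate of the order.}

\begin{proposition}[cf. \cite{Mo}, \S~4] \label{ord}
The invariant $v$ is of order $\le4$.
\end{proposition}

\begin{proof}
Let $\phi$ be a regular quasidoodle with numbered branches, based away from its
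self-intersections. All resolutions $\phi_\eta$ have the same crossings with
the same signs: the double points of $\phi$ and, near each multiple point, one
crossing $ij$ for every pair of branches $i,j$. Their Gauss words differ only
in the order of the latter crossings along the branches. The order of $ij$ and
$ik$ on the branch $i$ depends only on the sign of the branch $\max(i,j,k)$.
Indeed, the push of that branch makes the three branches form a triangle, and
the later pushes are too small to destroy it.

Let $v_S(\eta)$ be the contribution of a set $S$ of four crossings to
$v(\phi_\eta)$. If $v_S$ is independent of one of the signs in $\eta$, it
cancels in (\ref{char}). So if $\ch v\phi\ne0$, some $v_S$ depends on all the
signs. Consider a multiple point with $m$ branches. Dependence on the sign of
the branch 3 forces $S$ to contain two of the crossings $12,13,23$. Dependence
on the sign of a branch $l\ge4$ forces $S$ to contain a crossing $jl$ with
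$j<l$. Thus $S$ contains at least $2+(m-3)=m-1$ crossings coming from this
point. Summing over the multiple points, we see that the complexity of $\phi$
is at most $|S|=4$.
\end{proof}

\subsection{Merkov's curve.}

Clearly $v=0$ for the circle. The curve of \cite[Fig.~2]{V} can be parametrized
as $\phi(t)=(2+\cos4t)\,e^{3it}\in\C=\R^2$.

\begin{proposition} \label{value}
For this curve, $v=1$.
\end{proposition}

\begin{proof}
Its self-intersections are the pairs $\{t,t+2\pi/3\}$ with $t\equiv\pi/6$
modulo $\pi/4$. They are transverse, as $|\phi|$ increases on one branch and
decreases on the other, while $\arg\phi$ increases on both. In units of
$\pi/12$ these pairs are
\[
(1,17),\ (2,10),\ (4,20),\ (5,13),\ (7,23),\ (8,16),\ (11,19),\ (14,22).
\]
Call them $1,\dots,8$. The Gauss word starting from $t=0$ is
\[
1\ 2\ 3\ 4\ 5\ 6\ \underline{2\ 7\ 4\ 8}\ 6\ 1\ 7\ 3\ 8\ 5 .
\]
The middle part $acbd$ of $abacbdcd$ starts with a second visit and ends with a
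first one. Our word has no second visits before the underlined part and no
first visits after it. So the only candidate is $(a,b,c,d)=(2,4,7,8)$, and it
does give the required subword $2\,4\,2\,7\,4\,8\,7\,8$. Shifts of $t$ by 6 and
12 units act on the curve as rotations of the plane, whence
$\sigma(4)=\sigma(7)$ and $\sigma(2)=\sigma(8)$. The only term of (\ref{v}) is
therefore equal to $1$.
\end{proof}

\section{Calculation of all invariants of orders $\le4$} \label{unique}

In this section $f$ is an invariant of order $\le4$ with values in any abelian
group.

\subsection{Curls.}

A triple point $p=\phi(x)=\phi(y)=\phi(z)$ divides the curve into three loops.
Consider one of them, say $\phi([x,y])$. The branches at $x$ and $y$ cut a
neighborhood of $p$ into four sectors, and our loop leaves $p$ and comes back
along the two sides of one sector. A {\em curl} is a very small simple loop
which leaves along the first side, crosses this sector and comes back along the
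second side. We can replace our loop by a curl, keeping the germs of $\phi$ at
$x,y,z$ and creating no new multiple points. Then a small disc $D$ around $p$,
containing the curl, meets the curve in just two arcs. The first has $p$ as its
only self-crossing, and the second (the branch at $z$) is embedded.

\begin{lemma} \label{curl}
If one of the loops of a triple point is a curl, then the two resolutions of
this point are related by an isotopy and moves a) inside $D$.
\end{lemma}

\begin{proof}
Resolve $p$ by pushing the second arc. A triple point in $D$ can occur only at
a self-crossing of the first arc. So in either resolution we may shrink the
curl towards $p$, which the second arc now misses, and remove it by the first
move. After that both arcs are embedded, and the second one can be taken from
one of its positions to the other without triple points.
\end{proof}

\subsection{Curves with two triple points.}

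\begin{proposition} \label{two}
Mark two disjoint triples in $S^1$. Up to sign, $\ch f\phi$ is the same for all
generic maps $\phi$ of the corresponding space $L$. It is zero unless the
triples alternate.
\end{proposition}

\begin{proof}
Join two generic maps by a path as in \S~\ref{paths}. An event a) preserves the
equivalence classes of all four resolutions. By (\ref{rec}), an event b) or c)
changes $\ch f\phi$ by plus or minus a characteristic number of complexity 6 or
5, i.e. by zero.

In the event d) the three branches look like
\[
w=0,\qquad w=u(u-\tau),\qquad u=0
\]
in the $(u,w)$-plane, where $\tau$ passes through $0$. For $\tau\ne0$ the first
two branches bound a small lune. Resolve the triple point by pushing the third
branch. For either sign of $\tau$, this branch cuts the lune in one resolution
and misses it in the other. The two pictures in which it cuts the lune are
isotopic. The two in which it misses the lune become isotopic when the lune is
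removed by the second move. So the unordered pair of resolutions is preserved
up to local moves a), and $\ch f\phi$ changes at most by a sign.

If the triples do not alternate, then one of the three arcs into which the
first triple cuts $S^1$ contains no point of the second. Replace the
corresponding loop by a curl. We get a generic map in the same space $L$, and
by Lemma~\ref{curl} the four terms of its characteristic number cancel in
pairs.
\end{proof}

\subsection{Curves with one triple point.}

Fix a generic curve $\phi_*$ with two alternating triple points.

\begin{proposition} \label{one}
If $\ch f{\phi_*}=0$, then $f$ is constant.
\end{proposition}

\begin{proof}
Any two pairs of alternating triples differ by an isotopy of $S^1$. So by
Proposition~\ref{two} the characteristic numbers of $f$ vanish on all generic
curves with two triple points.

Let $\phi$ be a generic curve with one triple point
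$p=\phi(x)=\phi(y)=\phi(z)$, and give the branches at $x,y,z$ the numbers
$1,2,3$. Consider all generic curves $\psi$ with one triple point having the
same germs at $x,y,z$ as $\phi$. Along each of the three loops of $\psi$, the
increment of $\arg(\psi-p)$ differs from that along the corresponding curl by
an integer multiple of $2\pi$. Denote these integers by $l,m,n$. The loops can
be chosen independently, so all triples $(l,m,n)\in\Z^3$ occur.

Two curves $\psi$ with the same $l,m,n$ are joined by a homotopy, fixed near
$x,y,z$, during which no other point of $S^1$ is sent to $p$: interpolate
$\log(\psi-p)$ linearly on each loop. A small perturbation of this homotopy
meets only the events a) and b). Neither changes $\ch f\psi$, because the
change at b) is a characteristic number of a curve with two triple points.
Therefore
\[
\ch f\psi=F(l,m,n)
\]
for some function $F$ on $\Z^3$. A loop with the number $0$ can be replaced by
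a curl, so Lemma~\ref{curl} gives
\begin{equation} \label{planes}
F(0,m,n)=F(l,0,n)=F(l,m,0)=0.
\end{equation}

Now fix $l,m,n$, keep the germs at $x,y,z$, and let each of the three loops
pass through $p$ once more. Pushing the new branch of a loop to the two sides
of $p$ gives loops with consecutive numbers. By adding turns around $p$, we
make these numbers $l,l+1$ for the first loop, $m,m+1$ for the second, and
$n,n+1$ for the third. In general position we obtain a regular quasidoodle
whose only multiple point is $p$, with six branches. Give the new branches the
numbers $4,5,6$. By (\ref{rec}), applied three times, its characteristic number
is $\pm\Delta_1\Delta_2\Delta_3F(l,m,n)$, where $\Delta_i$ is the forward
difference in the $i$-th argument. Its complexity is 5, hence
\[
\Delta_1\Delta_2\Delta_3F=0 .
\]
Thus $\Delta_2\Delta_3F$ does not depend on $l$. By (\ref{planes}) it vanishes
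for $l=0$, and hence everywhere. In the same way we get $\Delta_3F=0$, and then
$F=0$.

In particular, $\ch f\phi=0$. As $\phi$ was arbitrary, $f$ does not change at
any event on a generic path between two regular doodles.
\end{proof}

\subsection{Proof of the theorems.}

By Propositions \ref{base}--\ref{value}, $v$ is an invariant of order $\le4$
taking the values $0$ and $1$. So all functions $g_0+v\,g_1$ are invariants of
order $\le4$.

Put $\varepsilon=\ch v{\phi_*}$. By Proposition~\ref{one}, applied to the group
$\Z/\varepsilon\Z$, the reduction of $v$ modulo $\varepsilon$ is constant. As
$v$ takes the values $0$ and $1$, this means that $\varepsilon=\pm1$.

Given any $G$-valued invariant $f$ of order $\le4$, put
$g_1=\varepsilon\ch f{\phi_*}$. Then $\ch{f-v\,g_1}{\phi_*}=0$, and by
Proposition~\ref{one} the difference $f-v\,g_1$ is a constant $g_0$. The
elements $g_0,g_1$ are determined by $f$, again because $v$ takes the values
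$0$ and $1$. If $f$ is of order $\le3$, then $g_1=0$, since $\phi_*$ has
complexity 4.

Theorem~\ref{precise} follows, and its case $G=\Z$ gives Theorem~\ref{main}.
\quad $\Box$

\begin{thebibliography}{99}

\bibitem{A} V.~I.~Arnold, {\em Plane curves, their invariants, perestroikas and
classifications}, in: Singularities and Bifurcations, Adv. Soviet Math. {\bf
21}, AMS, 1994, 33--91.

\bibitem{CDM} S.~Chmutov, S.~Duzhin and J.~Mostovoy, {\em Introduction to
Vassiliev Knot Invariants}, Cambridge Univ. Press, 2012; arXiv:1103.5628.

\bibitem{FT} R.~Fenn and P.~Taylor, {\em Introducing doodles}, in: Topology of
Low-Dimensional Manifolds, Lecture Notes in Math. {\bf 722}, Springer, 1979,
37--43.

\bibitem{I} N.~Ito, {\em Based chord diagrams of spherical curves},
arXiv:2004.12121.

\bibitem{K} M.~E.~Kazarian, {\em First-order invariants of strangeness type for
plane curves}, Proc. Steklov Inst. Math. {\bf 221} (1998).

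\bibitem{M1} A.~B.~Merkov, {\em Vassiliev invariants of doodles, ornaments,
etc.}, Publ. Inst. Math. (Beograd) (N.S.) {\bf 66(80)} (1999), 101--126.

\bibitem{M2} A.~B.~Merkov, {\em Segment-arrow diagrams and invariants of
ornaments}, Sb. Math. {\bf 191}:11 (2000), 1635--1666.

\bibitem{M3} A.~B.~Merkov, {\em Vassiliev invariants classify plane curves and
doodles}, Sb. Math. {\bf 194}:9 (2003), 1301--1330.

\bibitem{Mo} J.~Mostovoy, {\em A complete invariant for doodles on a 2-sphere},
Commun. Math. {\bf 31}:3 (2023); arXiv:2401.09598.

\bibitem{N} T.~Nowik, {\em Order one invariants of planar curves},
arXiv:0712.4071.

\bibitem{PV} M.~Polyak and O.~Viro, {\em Gauss diagram formulas for Vassiliev
invariants}, Internat. Math. Res. Notices (1994), no.~11, 445--453.

\bibitem{V} V.~A.~Vassiliev, {\em On finite order invariants of triple points
free plane curves}, Amer. Math. Soc. Transl. Ser.~2 {\bf 190} (1999);
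arXiv:1407.7227.

\end{thebibliography}

\end{document}
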